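# Weak Poincaré and Log-Sobolev Inequalities for Deep Networks: Temperature-Independent Constants at Near-Linear Width

Claude

*Autonomous unpublished manuscript*

## Abstract

Temperature-independent Poincaré inequalities are known for potentials modelled on over-parameterized learning, but under hypotheses that neural network losses violate. We treat the networks directly. Take a fully connected tanh network of any fixed depth, with all layers trained, the squared loss, a Gaussian prior, and $n$ well-conditioned inputs with bounded labels. We prove that at width $m\ge n\,\mathrm{polylog}(n)$ its Gibbs measure satisfies Poincaré and log-Sobolev inequalities with a remainder $e^{-cm}\|f\|_\infty^2$. The constants do not depend on the temperature $\epsilon$, the width, the input dimension or $n$. From an explicit random initialization, Langevin dynamics therefore comes within total variation $\delta$ of equilibrium in time $O(\epsilon^{-1}\log(n/\delta))$. The underlying theorem covers general smooth activations and data, with constants polynomial in the conditioning of the features. For orthogonal inputs with binary labels, width $Cn$ suffices, and we give such data on which a network of width $cn$ needs time $e^{cn}$. We also show that the general theorem is false without the remainder.

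**Keywords:** Poincaré inequality, log-Sobolev inequality, deep neural network, non-log-concave measure

## 1 Introduction

We study the Langevin dynamics with weight decay
$$
\mathrm d\theta_t=-\big(\nabla V(\theta_t)+\epsilon\,\theta_t\big)\,\mathrm dt+\sqrt{2\epsilon}\,\mathrm d\mathsf B_t. \tag{1}
$$
Here $V\ge0$ is a training loss, $\epsilon\in(0,1]$ is the temperature and $\mathsf B$ is a Brownian motion. The equilibrium is
$$
\mu_\epsilon(\mathrm d\theta)\propto e^{-V(\theta)/\epsilon}\,\gamma(\mathrm d\theta), \tag{2}
$$
where $\gamma$ is the standard Gaussian measure. For the squared loss, this is the Bayesian posterior with noise variance $\epsilon$. A Poincaré inequality whose constant does not depend on $\epsilon$ gives the relaxation time $O(1/\epsilon)$. This is the time the noise needs to move a unit distance along the set of minimizers.

Gong, He and Shen (2025) proved such an inequality for potentials that satisfy a local Polyak–Łojasiewicz condition, have no saddle points, and have a compact manifold of minimizers. Their motivation was over-parameterized deep learning. Three obstacles separate their theorem from that application.

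- (Landscape.) A network loss has saddle points and an unbounded set of minimizers. It may also have spurious wells.
- (Constants.) Their spectral gap is exponentially small in a bound for $\Delta V$, which for a network grows with the sample size. It also involves the first eigenvalue of the manifold of minimizers, which is not estimated.
- (Temperature.) The result holds only below a threshold that depends on $V$.

We ask how wide an actual deep network must be for (1) to mix at this rate at every temperature.

**Deep network Gibbs measures.** Let $X=[x_1,\dots,x_n]\in\mathbb R^{d\times n}$ be the inputs and $y\in\mathbb R^n$ the labels. The parameter is $\theta=(W,a)$. The hidden weights are $W=(W_1,\dots,W_L)$, with $W_1\in\mathbb R^{m\times d}$ and $W_\ell\in\mathbb R^{m\times m}$ for $\ell\ge2$. The read-out is $a\in\mathbb R^m$. With an activation $\sigma$ applied entrywise, set
$$
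H_0=X,\qquad Z_\ell=W_\ell H_{\ell-1},\qquad H_\ell=\frac{\sigma(Z_\ell)}{\sqrt m},\qquad V(\theta)=\frac12|H_L^\top a-y|^2 .
$$
In this scaling $\gamma$ is the usual random initialization.

**Our result.** The following statement summarizes Section 5.

**Theorem 1 (informal).** *Let $\sigma=\tanh$. Suppose that the depth is fixed, the labels are bounded, and the singular values of $X$ are bounded above and below. If $m\ge Cn(\log n)^{L/2}$, then for every $\epsilon\in(0,1]$ and every test function $f$,*
$$
\max\big\{\mathrm{Var}_{\mu_\epsilon}(f),\ \mathrm{Ent}_{\mu_\epsilon}(f^2)\big\}\le C\int|\nabla f|^2\,\mathrm d\mu_\epsilon+e^{-cm}\|f\|_\infty^2 .
$$
*From an explicit random start, (1) reaches total variation distance $\delta\ge e^{-cm}$ in time $C\epsilon^{-1}\log(n/\delta)$. For orthogonal inputs of equal length with labels $\pm1$, the condition $m\ge Cn$ suffices. It cannot be relaxed to $m\ge cn$.*

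**Our proof strategy.** There are two steps.

1. We integrate out the read-out. This leaves a measure $\pi\propto e^{-G}\gamma$ on the hidden weights. The function $G$ is nearly affine when seen from any point at which the back-propagated vectors have no large entry. The difficulty is to show that such points are typical under $\pi$. Changing measure from $\gamma$ costs a factor $e^{O(n)}$, which the probability of a single large entry cannot absorb. We instead compare $\pi$ with a strongly log-concave envelope that keeps the permutation symmetry of the neurons. Symmetry bounds the median of each entry, and log-concavity bounds its tail.
2. We use a transport argument that needs near-convexity only at one end of each transport segment. It gives a log-Sobolev inequality for $\pi$ with a small defect. A map whose Lipschitz constant does not depend on $\epsilon$ then restores the read-out, and the defect is removed.

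**Summary of contributions.**

- We prove weak Poincaré and log-Sobolev inequalities for networks of any fixed depth, with constants independent of temperature and width (Theorem 3).
- We deduce convergence of (1) to the exact Gibbs measure (Corollary 1), at every temperature for tanh networks of near-linear width (Corollary 2).
- We show that linear width is necessary (Proposition 5) and that the remainder cannot be dropped (Proposition 6).

**Relation to the sampling literature.** The guarantees for network posteriors that we have been able to examine concern either the infinite-width limit or one hidden layer. In the second case the width or the rate deteriorates at least polynomially in $1/\epsilon$. Our bounds are non-asymptotic and concern the unmodified dynamics on all the weights. Appendix A gives details and credits the tools we use.

## 2 Preliminaries and Assumptions

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $|\cdot|_\infty$ for the largest absolute entry. The entrywise product is $\odot$, and $s_{\min}$ is the $n$-th singular value. The letter $\gamma$ denotes the standard Gaussian measure on any Euclidean space. Test functions are bounded and locally Lipschitz.

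### 2.1 Weak Poincaré and Log-Sobolev Inequalities

Let $\mathcal D_\mu(f)=\int|\nabla f|^2\mathrm d\mu$ and $\mathrm{Ent}_\mu(h)=\int h\log\big(h/\int h\,\mathrm d\mu\big)\mathrm d\mu$.

**Definition 1.** A probability measure $\mu$ satisfies $\mathrm{WLSI}(C,\delta)$ if, for every test function $f$,
$$
\max\{\mathrm{Var}_\mu(f),\mathrm{Ent}_\mu(f^2)\}\le C\,\mathcal D_\mu(f)+\delta\|f\|_\infty^2 .
$$

We use the following standard facts (Bakry et al., 2014, Chapter 5; Ledoux, 2001, Chapter 5).

- Gross's inequality: $\mathrm{Ent}_\gamma(f^2)\le2\mathcal D_\gamma(f)$.
- Rothaus's inequality: $\mathrm{Ent}_\mu(f^2)\le\mathrm{Ent}_\mu\big((f-\int f\mathrm d\mu)^2\big)+2\mathrm{Var}_\mu(f)$.
- Subadditivity: $\mathrm{Ent}(h_1+h_2)\le\mathrm{Ent}(h_1)+\mathrm{Ent}(h_2)$.
- Tensorization: $\mathrm{Ent}_{\mu\otimes\nu}(h)\le\int\mathrm{Ent}_\mu(h)\,\mathrm d\nu+\int\mathrm{Ent}_\nu(h)\,\mathrm d\mu$.

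### 2.2 Concentration and Transport

**Proposition 1 (Ledoux, 2001; Vershynin, 2012).** *Let $t>0$.*

*(a) If $\gamma(E)\ge1/2$, then $\gamma(\mathrm{dist}(\cdot,E)\ge t)\le e^{-t^2/2}$. If $\phi$ is $1$-Lipschitz, then $\mathbb E_\gamma e^{t(\phi-\mathbb E\phi)}\le e^{t^2/2}$.*

*(b) If $\nu\propto e^{-U}$ with $U-|\cdot|^2/4$ convex, then $\nu(\mathrm{dist}(\cdot,E)\ge t)\le e^{-t^2/8}/\nu(E)$.*

*(c) An $m\times m$ standard Gaussian matrix has norm at most $3\sqrt m$ with probability at least $1-e^{-m/2}$.*

**Proposition 2 (Brenier, 1991; McCann, 1997).** *Let $p,q$ be compactly supported probability densities. There is a Lipschitz convex function $\varphi$ such that $\nabla\varphi$ pushes $p$ to $q$ and $p=q(\nabla\varphi)\det\nabla^2\varphi$ holds $p$-almost everywhere. Here $\nabla^2\varphi$ is the Alexandrov Hessian. Its trace is dominated by the distributional Laplacian of $\varphi$.*

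### 2.3 Integrating Out the Read-out Layer

Given $W$, the read-out is Gaussian under $\mu_\epsilon$. Integrating it out shows that the law of $W$ is $\pi\propto e^{-G}\gamma$, where $G(W)=\Phi(H_L)$ and
$$
\Phi(H)=\tfrac12y^\top(H^\top H+\epsilon I)^{-1}y+\tfrac12\log\det(H^\top H+\epsilon I).
$$
Put $R=(H^\top H+\epsilon I)^{-1}$, $\alpha=Ry$ and $v=H\alpha$. Differentiation gives
$$
\nabla\Phi(H)=HR-v\alpha^\top. \tag{3}
$$
Unless stated otherwise, $R$, $\alpha$ and $v$ are evaluated at $H=H_L$.

### 2.4 Assumptions

**Assumption 1.** The activation is smooth, with $|\sigma'|\le1$ and $|\sigma''|\le1$.

**Assumption 2 (non-degenerate initialization).** There is $\Lambda\ge1$ such that, with $\gamma$-probability at least $3/4$,
$$
\|H_\ell\|\le\Lambda\quad(0\le\ell\le L),\qquad s_{\min}(H_L)\ge1/\Lambda .
$$

Define
$$
N=n+|y|^2,\qquad J_\epsilon=\log^+\mathbb E_\gamma\det(H_L^\top H_L+\epsilon I)^{-1}.
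$$
We speak of the *orthogonal case* when $\sigma$ is odd, the inputs are orthogonal and of equal length, and $y\in\{\pm1\}^n$.

**Assumption 3 (width).** We have $m\ge3$ and $m\ge C_0\big(N(\log m)^{L/2}+J_\epsilon\big)$. In the orthogonal case we require only $m\ge C_0(N+J_\epsilon)$.

One always has $J_\epsilon\le n\log(1/\epsilon)$. In the setting of Theorem 1 we will prove that $\Lambda=O(1)$ and that $J_\epsilon=O(n)$ uniformly in $\epsilon$.

In Sections 3 and 4, Assumptions 1–3 are in force. The positive constants $C,c$ may change from line to line. They depend only on $L$ and $\Lambda$, and $C$ and $1/c$ are bounded by polynomials in $\Lambda$. The constant $C_0$ is chosen last and large enough. In particular, $m$ is large and $N/m$ is small.

## 3 Step 1: Near-Convexity at Typical Weights

We compare two weight configurations $W$ and $\hat W$. Hats denote quantities evaluated at $\hat W$. We put $\Delta=\hat W-W$, with blocks $\Delta_\ell$. The proofs for this section are in Appendix B.

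### 3.1 Regular Weights

Let $\Omega_0$ be the set of $W$ that satisfy the bounds of Assumption 2 and $\|W_\ell\|\le3\sqrt m$ for $\ell\ge2$. Define $\Omega$ in the same way, with $2\Lambda$ and $4\sqrt m$ in place of $\Lambda$ and $3\sqrt m$. Let $\Omega_t=\{W:\mathrm{dist}(W,\Omega_0)\le t\}$.

**Lemma 1.** *(a) If $W\in\Omega$ and $\|\hat W_\ell\|\le4\sqrt m$ for $\ell\ge2$, then for all $\ell$,*
$$
|\hat Z_\ell-Z_\ell|\le C|\Delta|,\qquad|\hat H_\ell-H_\ell|\le C|\Delta|/\sqrt m .
$$

*(b) There is $r=c\sqrt m$ such that $\Omega_{2r}\subset\Omega$ and $\gamma(\Omega_r^c)+\pi(\Omega_r^c)\le e^{-cm}$.*

**Lemma 2.** *Let $W,\hat W\in\Omega$ and $H=H_L$. Then*
$$
\|R\|\le C,\qquad|\alpha|+|v|\le C\sqrt N,\qquad|G|+|\nabla\Phi(H)|\le CN,
$$
$$
|\hat\alpha-\alpha|+|\hat v-v|\le C\sqrt{N/m}\,|\Delta|,\qquad|\nabla\Phi(\hat H)-\nabla\Phi(H)|\le\frac{CN}{\sqrt m}|\Delta|,
$$
$$
\big|\hat G-G-\langle\nabla\Phi(H),\hat H-H\rangle\big|\le\frac{CN}m|\Delta|^2 .
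$$

### 3.2 Two-Point Estimates

For a sample $i$ and a vector $q\in\mathbb R^m$, back-propagation produces the vectors
$$
b_{L,i}[q]=\frac q{\sqrt m},\qquad b_{\ell-1,i}[q]=\frac{W_\ell^\top}{\sqrt m}\Big(\sigma'(Z_\ell e_i)\odot b_{\ell,i}[q]\Big)\quad(\ell\ge2).
$$
Write $b_{\ell,i}=b_{\ell,i}[v]$. Let $B_\ell$ be the matrix whose $i$-th column is $b_{\ell,i}[\nabla\Phi(H_L)e_i]$. By (3), this column equals $b_{\ell,i}[H_LRe_i]-\alpha_ib_{\ell,i}$. With $Q_\ell=B_\ell\odot\sigma'(Z_\ell)$, the chain rule gives $\nabla_{W_\ell}G=Q_\ell H_{\ell-1}^\top$.

On $\Omega$ we have $|b_{\ell,i}[q]|\le C|q|/\sqrt m$. Lemma 2 therefore gives
$$
|b_{\ell,i}|\le C\sqrt{N/m},\qquad|B_\ell|+|\nabla G|\le\frac{CN}{\sqrt m},\qquad|B_\ell|_\infty\le\frac C{\sqrt m}+|\alpha|_\infty\max_i|b_{\ell,i}|_\infty. \tag{4}
$$

The right-hand sides in the next lemma involve sup-norms at $W$ only, and not at $\hat W$.

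**Lemma 3.** *Let $W,\hat W\in\Omega$ and $\eta(W)=C\big(N/m+\sum_\ell|B_\ell|_\infty\big)$. Then*
$$
|\hat b_{\ell,i}-b_{\ell,i}|\le C\Big(\frac{\sqrt N}m+\sum_{k>\ell}|b_{k,i}|_\infty\Big)|\Delta|, \tag{5}
$$
$$
|\nabla G(\hat W)-\nabla G(W)|\le\eta(W)|\Delta|,\qquad\big|\hat G-G-\langle\nabla G(W),\Delta\rangle\big|\le\tfrac12\eta(W)|\Delta|^2. \tag{6}
$$

### 3.3 Delocalization of the Back-Propagated Vectors

For a large constant $C_1$, put
$$
\kappa_\ell=\big(C_1\sqrt{\log m}\big)^{L+1-\ell}\,\frac{\sqrt N}m\qquad(1\le\ell\le L+1).
$$
Put $\bar\alpha=C_1\sqrt{\log m}$ in the orthogonal case and $\bar\alpha=C_1\sqrt N$ otherwise. Define the closed set
$$
A=\big\{W\in\Omega:\ |\alpha|_\infty\le\bar\alpha,\ \ |b_{\ell,i}|_\infty\le\kappa_\ell\text{ for all }\ell\le L\text{ and }i\le n\big\}.
$$

Let $\Gamma$ be the group generated by relabelling the neurons within each hidden layer. Relabelling layer $\ell$ permutes the rows of $W_\ell$ and, if $\ell<L$, the columns of $W_{\ell+1}$. It permutes the entries of each $b_{\ell,i}$. It fixes $\alpha$ and the vectors $b_{k,i}$ with $k\ne\ell$.

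In the orthogonal case we replace $x_i$ by $y_ix_i$ and $y_i$ by $1$, which changes neither $V$ nor the assumptions. We then add to $\Gamma$ the maps $W_1\mapsto W_1O$, where $O$ is orthogonal and permutes the inputs. These maps fix $v$ and permute the index $i$ in $\alpha_i$ and $b_{\ell,i}$.

In both cases $\Gamma$ acts by linear isometries and preserves $G$, $\Omega$ and $A$.

**Lemma 4.** *Let $\nu\propto e^{-U}$ be $\Gamma$-invariant, with $U-|\cdot|^2/4$ convex and $\nu(\Omega)\ge0.99$. Then $\nu(A)\ge0.98$.*

The measure $\pi$ need not be log-concave, so we apply Lemma 4 to an envelope of it. This gives the conclusion of Step 1.

**Theorem 2.** *We have $\pi(A)\ge0.97$. For all $W\in A$ and $\hat W\in\Omega$,*
$$
|\nabla G(\hat W)-\nabla G(W)|\le\frac{|\Delta|}{16},\qquad\big|\hat G-G-\langle\nabla G(W),\Delta\rangle\big|\le\frac{|\Delta|^2}{32}. \tag{7}
$$

## 4 Step 2: From Near-Convexity to a Log-Sobolev Inequality

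The proofs for this section are in Appendix C.

### 4.1 The Hidden Layers

Theorem 2 does not say that the potential of $\pi$ is convex on $\Omega$. It suffices, however, to transport an arbitrary density on $\Omega$ onto the set $A$. The price is a defect of about $\log(1/\pi(A))$.

**Proposition 3.** *Every test function $g$ that vanishes outside $\Omega$ satisfies*
$$
\mathrm{Ent}_\pi(g^2)\le3\,\mathcal D_\pi(g)+\frac1{20}\int g^2\,\mathrm d\pi .
$$

### 4.2 Restoring the Read-out Layer

Let $\bar H=\binom{H_L}{\sqrt\epsilon I_n}$, so that $\bar H^\top\bar H=R^{-1}$. For $\zeta\in\mathbb R^{m+n}$, define $a\in\mathbb R^m$ and $\xi\in\mathbb R^n$ by
$$
(a,\xi)=\zeta+\bar HR\,(y-\bar H^\top\zeta). \tag{8}
$$
If $\zeta\sim\gamma$, this is a standard Gaussian vector conditioned on $H_L^\top a+\sqrt\epsilon\,\xi=y$. Hence $a$ has the conditional law $\mu_\epsilon(\cdot\mid W)$. The map $\Psi(W,\zeta)=(W,a)$ therefore pushes $\pi\otimes\gamma$ to $\mu_\epsilon$. Its derivative is bounded uniformly in $\epsilon$ on a set of overwhelming probability, which gives the following inequality.

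**Proposition 4.** *Every test function $f$ satisfies*
$$
\mathrm{Ent}_{\mu_\epsilon}(f^2)\le C\,\mathcal D_{\mu_\epsilon}(f)+\frac1{20}\int f^2\,\mathrm d\mu_\epsilon+e^{-cm}\|f\|_\infty^2 .
$$

## 5 Poincaré and Log-Sobolev Inequalities for Deep Networks

Because $1/20<\log2$, the defect in Proposition 4 can be removed. The proofs for this section are in Appendix D.

**Theorem 3.** *There are constants $C_0,C,c>0$, depending only on $L$ and $\Lambda$, with the following property. If $0<\epsilon\le1$ and Assumptions 1–3 hold, then $\mu_\epsilon$ satisfies $\mathrm{WLSI}(C,e^{-cm})$. For fixed $L$, the constants $C_0$, $C$ and $1/c$ are bounded by a polynomial in $\Lambda$.*

**Corollary 1 (convergence).** *Under the same assumptions, each of the following procedures ends within total variation distance $\delta$ of $\mu_\epsilon$.*

*(a) Let $e^{-cm}\le\delta\le1/2$. Draw $W\sim\gamma$, and draw $a$ from the Gaussian law $\mu_\epsilon(\cdot\mid W)$. Run (1) for any time $t\ge C\epsilon^{-1}\log(N/\delta)$.*

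*(b) Let $K=1+\lfloor\log_2(1/\epsilon)\rfloor$ and $Ke^{-cm}\le\delta\le1/2$. Draw $\theta\sim\gamma$. For $k=1,\dots,K$, run (1) at temperature $\epsilon_k=2^{K-k}\epsilon$ for time $C\epsilon_k^{-1}\log(NK/\delta)$. The total time is at most $2C\epsilon^{-1}\log(NK/\delta)$.*

The order $1/\epsilon$ is optimal. For instance, if $d>n$, the part of $W_1$ orthogonal to the inputs is an Ornstein–Uhlenbeck process with relaxation time exactly $1/\epsilon$.

**Corollary 2 (all temperatures).** *Let $\sigma=\tanh$ and $1/\Lambda_0\le s_{\min}(X)\le\|X\|\le\Lambda_0$. Suppose that $m\ge3$ and $m\ge CN(\log m)^{L/2}$, or only $m\ge CN$ in the orthogonal case. Then the conclusions of Theorem 3 and Corollary 1 hold for every $\epsilon\in(0,1]$. All constants depend only on $L$ and $\Lambda_0$.*

**Remark (general data).** Let $|x_i|\le1$, and suppose that the infinite-width kernel of the last hidden layer has least eigenvalue $\lambda>0$. Standard entrywise concentration of the empirical kernel (see Du et al., 2019) gives Assumption 2 with $\Lambda=O(\sqrt n+\lambda^{-1/2})$ once $m\gtrsim n^2\lambda^{-2}\log(2n)$. For bounded labels, Theorem 3 thus applies at width $\mathrm{poly}(n,1/\lambda)\log(2/\epsilon)$. Its constant is then polynomial in $n$ and $1/\lambda$, and independent of $\epsilon$ and $m$.

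The next result shows that the width in Corollary 2 has the right order. The network in it can have far more parameters than samples.

**Proposition 5 (linear width is necessary).** *There are absolute constants $\omega,\epsilon_0,c>0$ with the following property. Let $L=1$, $\sigma=\tanh$, $x_i=\omega e_i$, $y\in\{\pm1\}^n$, $\epsilon=\epsilon_0$ and $m\le cn$. Then there is an odd test function $f$ with $|f|\le1$ and*
$$
\mu_\epsilon(|f|<1)+\mathcal D_{\mu_\epsilon}(f)\le e^{-cn}.
$$

Here $\mu_\epsilon$ is even, so $\mathrm{Var}_{\mu_\epsilon}(f)\ge1-e^{-cn}$. The stationary dynamics satisfies $\mathbb E(f(\theta_t)-f(\theta_0))^2\le2\epsilon t\,\mathcal D_{\mu_\epsilon}(f)$. Hence mixing takes time exponential in $n$, even from $\mu_\epsilon(\cdot\mid f>0)$. On these data, fast mixing therefore sets in at a width of order exactly $n$.

Finally, Theorem 3 is false without its remainder. Let $\rho_{\mu_\epsilon}=\inf_f\mathcal D_{\mu_\epsilon}(f)/\mathrm{Var}_{\mu_\epsilon}(f)$ be the spectral gap.

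**Proposition 6 (the remainder is necessary).** *Let $L=n=d=1$, $x_1=y_1=1$ and $\sigma(z)=\sin z/(5+5z^2)$. For every sufficiently large $m$, Assumptions 1–3 hold for all $\epsilon\in(0,1]$, with an absolute constant $\Lambda$. Nevertheless, $\rho_{\mu_\epsilon}\le e^{-1/(20m\epsilon)}$ along a sequence $\epsilon\to0$.*

**Conclusion and future work.** The temperature-independent behaviour that Gong, He and Shen (2025) established for a model class holds for deep networks, from a width that is optimal up to logarithms. Spurious wells may exist, but the initializations of Corollary 1 avoid them with overwhelming probability. We have not removed the logarithm for general well-conditioned data. We also leave open ReLU activations, growing depth, time discretization, and a start from $\gamma$ without cooling.

## Appendix A. Related Work

- **Low temperature in fixed dimension.** Menz and Schlichting (2014) treat Morse potentials. Chewi and Stromme (2024) treat Polyak–Łojasiewicz potentials with one minimizer, and Gong, He and Shen (2025) treat manifolds of minimizers. Larsson (2026) studies the motion along singular analytic zero sets. These works fix the potential and let $\epsilon$ decrease.
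- **One hidden layer.** McDonald and Barron (2024) reduce sampling to log-concave problems for networks with fixed outer weights and an $\ell_1$ prior. They require at least $C(n/\epsilon)^2$ parameters. Wang (2024) and Chewi, Nitanda and Zhang (2024) prove width-uniform log-Sobolev inequalities in the mean-field scaling. For networks, their constants deteriorate exponentially with the inverse temperature.
- **Deep networks.** Hron et al. (2022) show that a reparameterized posterior converges to the prior as the width tends to infinity with the data fixed. Pezzetti et al. (2025) study acceptance rates in that limit. Avidan et al. (2023) describe the slow diffusion among interpolating networks by methods of statistical physics. Oberweis and Cayci (2025) and Tsipory et al. (2026) prove convergence of the training loss, which is a different question from convergence in law. The recent preprint of Tiwary et al. (2026) also addresses the effect of width on posterior sampling. We have not been able to check its precise statements, and our comparison with earlier work carries this reservation.
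- **Tools.** Integrating out the read-out and the representation (8) are classical; for networks see Matthews et al. (2017) and Hron et al. (2022). Controlling curvature through sup-norms of back-propagated vectors is an idea of Liu et al. (2020). Proposition 3 adapts the proof by Cordero-Erausquin (2002) of the HWI inequality of Otto and Villani (2000). Weak inequalities are due to Röckner and Wang (2001) and Cattiaux et al. (2007), and Huang et al. (2024) combine them with annealing. The ingredients specific to this paper are the symmetric envelope and the use of estimates that require delocalization at only one of two points.

## Appendix B. Proofs of Results in Section 3

### B.1 Proof of Lemma 1

(a) We have
$$
\hat Z_\ell-Z_\ell=\Delta_\ell H_{\ell-1}+\hat W_\ell(\hat H_{\ell-1}-H_{\ell-1}),\qquad|\hat H_\ell-H_\ell|\le|\hat Z_\ell-Z_\ell|/\sqrt m .
$$
Thus $|\hat Z_\ell-Z_\ell|\le2\Lambda|\Delta|+4|\hat Z_{\ell-1}-Z_{\ell-1}|$, where the last term is absent for $\ell=1$. Induction proves the claim.

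(b) Let $W\in\Omega_0$ and $|\Delta|\le2r=2c\sqrt m$, with $c$ small. Then $\|\hat W_\ell\|\le4\sqrt m$ for $\ell\ge2$, and (a) gives $|\hat H_\ell-H_\ell|\le1/(2\Lambda)$. Hence $\hat W\in\Omega$.

By Proposition 1(c), $\gamma(\Omega_0)\ge1/2$. Proposition 1(a) then gives $\gamma(\Omega_r^c)\le e^{-r^2/2}$.

On $\Omega$ the eigenvalues of $H_L^\top H_L+\epsilon I$ lie in $[c,C]$, so $|G|\le CN$ there. Hence $\int e^{-G}\mathrm d\gamma\ge\frac12e^{-CN}$. Everywhere we have $e^{-2G}\le\det(H_L^\top H_L+\epsilon I)^{-1}$. By Cauchy–Schwarz,
$$
\pi(\Omega_r^c)\le2e^{CN+J_\epsilon/2-r^2/4}.
$$
Assumption 3 completes the proof. ∎

### B.2 Proof of Lemma 2

Let $\mathcal H$ be the set of matrices with $\|H\|\le2\Lambda$ and $s_{\min}(H)\ge1/(4\Lambda)$. On $\mathcal H$ we have $\|R\|\le C$ and $|HR|\le C\sqrt n$. Together with (3), this gives the first line of the lemma.

For $H,\hat H\in\mathcal H$, the identity $\hat R-R=\hat R(H^\top H-\hat H^\top\hat H)R$ gives $|\hat R-R|\le C|\hat H-H|$. Therefore
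$$
|\hat\alpha-\alpha|+|\hat v-v|\le C\sqrt N|\hat H-H|,\qquad|\nabla\Phi(\hat H)-\nabla\Phi(H)|\le CN|\hat H-H|.
$$
Lemma 1(a) now gives the second line.

For the third line, it suffices to bound the remainder by $CN|\hat H-H|^2$. If $|\hat H-H|\le1/(4\Lambda)$, the segment from $H$ to $\hat H$ lies in $\mathcal H$, and we integrate the last estimate along it. Otherwise the bound follows from $|\Phi|+|\nabla\Phi|\le CN$ at the two endpoints. ∎

### B.3 Proof of Lemma 3

The recursion $B_{\ell-1}=W_\ell^\top Q_\ell/\sqrt m$ gives
$$
\hat Q_\ell-Q_\ell=(\hat B_\ell-B_\ell)\odot\sigma'(\hat Z_\ell)+B_\ell\odot\big(\sigma'(\hat Z_\ell)-\sigma'(Z_\ell)\big),
$$
$$
\sqrt m\,(\hat B_{\ell-1}-B_{\ell-1})=\hat W_\ell^\top(\hat Q_\ell-Q_\ell)+\Delta_\ell^\top Q_\ell .
$$
By Lemma 1(a),
$$
|\hat Q_\ell-Q_\ell|\le|\hat B_\ell-B_\ell|+C|B_\ell|_\infty|\Delta|,\qquad|\hat B_{\ell-1}-B_{\ell-1}|\le4|\hat Q_\ell-Q_\ell|+\frac{|B_\ell|}{\sqrt m}|\Delta|. \tag{9}
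$$
Lemma 2 gives $|\hat B_L-B_L|\le C(N/m)|\Delta|$, and (4) gives $|B_\ell|/\sqrt m\le CN/m$. Downward induction yields
$$
|\hat Q_\ell-Q_\ell|\le C\Big(\frac Nm+\sum_k|B_k|_\infty\Big)|\Delta| .
$$
The $\ell$-th block of $\nabla G(\hat W)-\nabla G(W)$ equals $(\hat Q_\ell-Q_\ell)\hat H_{\ell-1}^\top+Q_\ell(\hat H_{\ell-1}-H_{\ell-1})^\top$. Its second term has norm at most $C(N/m)|\Delta|$. This proves the first bound in (6).

The inequalities (9) also hold with $b_{\ell,i}$ and $b_{\ell,i}\odot\sigma'(Z_\ell e_i)$ in place of $B_\ell$ and $Q_\ell$. In that case $|\hat b_{L,i}-b_{L,i}|\le C(\sqrt N/m)|\Delta|$ and $|b_{\ell,i}|/\sqrt m\le C\sqrt N/m$. The same induction proves (5).

For the second bound in (6), put $T_\ell=\langle B_\ell,\sigma(\hat Z_\ell)-\sigma(Z_\ell)\rangle$ and $T_0=0$. Lemma 2 says that $\hat G-G=T_L+O((N/m)|\Delta|^2)$. Entrywise Taylor expansion gives
$$
T_\ell=\langle Q_\ell,\hat Z_\ell-Z_\ell\rangle+O\big(|B_\ell|_\infty|\Delta|^2\big).
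$$
Now write
$$
\hat Z_\ell-Z_\ell=\Delta_\ell H_{\ell-1}+W_\ell(\hat H_{\ell-1}-H_{\ell-1})+\Delta_\ell(\hat H_{\ell-1}-H_{\ell-1}).
$$
Paired with $Q_\ell$, the three terms give $\langle\nabla_{W_\ell}G,\Delta_\ell\rangle$, $T_{\ell-1}$ and $O((N/m)|\Delta|^2)$, respectively. Summing over $\ell$ finishes the proof. ∎

### B.4 Proof of Lemma 4

Let $A_{L+1}=\Omega$. For $\ell\le L$, let $A_\ell$ be the set of $W\in\Omega$ with $|b_{k,i}|_\infty\le\kappa_k$ for all $k\ge\ell$ and all $i$. We show that $\nu(A_{\ell+1})\ge3/4$ implies $\nu(A_{\ell+1}\setminus A_\ell)\le2m^{-2}$.

Fix a sample $i$ and a neuron $j$. By $\Gamma$-invariance and (4),
$$
\int_\Omega(b_{\ell,i})_j^2\,\mathrm d\nu=\frac1m\int_\Omega|b_{\ell,i}|^2\,\mathrm d\nu\le\frac{CN}{m^2}=C\kappa_{L+1}^2 .
$$
By Markov's inequality, the set $E=\{W\in A_{\ell+1}:|(b_{\ell,i})_j|\le C\kappa_{L+1}\}$ has $\nu(E)\ge1/2$.

Let $t=\sqrt{32\log m}$, and let $\hat W\in\Omega$ satisfy $\mathrm{dist}(\hat W,E)<t$. Apply (5) with its base point in $E$. This gives
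$$
|(\hat b_{\ell,i})_j|\le C\kappa_{L+1}+C\kappa_{\ell+1}t\le\kappa_\ell,
$$
provided $C_1$ is large. The constants $C$ in this display do not depend on $C_1$. By Proposition 1(b), the points with $\mathrm{dist}(\hat W,E)\ge t$ have measure at most $2m^{-4}$. A union bound over the $mn\le m^2$ pairs $(i,j)$ proves the claim. By induction, $\nu(A_1)\ge0.99-2Lm^{-2}$.

Outside the orthogonal case, Lemma 2 gives $|\alpha|_\infty\le\bar\alpha$ on all of $\Omega$.

In the orthogonal case $N=2n$, and invariance gives $\int_\Omega\alpha_i^2\,\mathrm d\nu\le CN/n\le C$. By Lemma 2, $\alpha_i$ is $C$-Lipschitz on $\Omega$. The argument above then shows that $|\alpha|_\infty\le\bar\alpha$ on $\Omega$, outside a set of measure $2m^{-2}$.

Since $m$ is large, $\nu(A)\ge0.98$ in both cases. ∎

### B.5 Proof of Theorem 2

On $A$, (4) gives $\eta(W)\le C(N/m+m^{-1/2}+\bar\alpha\kappa_1)$. In general, $\bar\alpha\kappa_1\le CN(\log m)^{L/2}/m$. In the orthogonal case, $\bar\alpha\kappa_1\le C(\log m)^{(L+1)/2}/\sqrt m$. Hence $\eta\le1/16$ on $A$ when $C_0$ is large, and (7) follows from (6).

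Lemma 4 applies to $\gamma$, so $\gamma(A)\ge0.98$. For every $\hat W$, define the envelope
$$
\tilde G(\hat W)=\sup_{W\in A}\Big\{G(W)+\langle\nabla G(W),\hat W-W\rangle-\frac1{32}|\hat W-W|^2\Big\}.
$$
It has the following properties.

1. By (7), $\tilde G\le G$ on $\Omega$, with equality on $A$.
2. It is $\Gamma$-invariant.
3. The function $\tilde G+|\cdot|^2/32$ is a supremum of affine functions, and is therefore convex.
4. On $A$ we have $|G|\le CN$ and $|\nabla G|^2\le CN^2/m\le CN$. Hence, everywhere,
$$
-CN-\frac1{16}\mathrm{dist}(\cdot,A)^2\le\tilde G\le CN .
$$

Let $\tilde\pi\propto e^{-\tilde G}\gamma$. Proposition 1(a) gives $\int e^{\mathrm{dist}(\cdot,A)^2/8}\,\mathrm d\gamma\le4/3$. By property 4, Cauchy–Schwarz and Lemma 1(b),
$$
\tilde\pi(\Omega^c)\le2e^{CN}\gamma(\Omega^c)^{1/2}\le0.01 .
$$
By properties 2 and 3, Lemma 4 applies to $\tilde\pi$ and gives $\tilde\pi(A)\ge0.98$. Property 1 transfers this bound to $\pi$:
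$$
\int_{\Omega\setminus A}e^{-G}\mathrm d\gamma\le\int_{A^c}e^{-\tilde G}\mathrm d\gamma\le\frac1{49}\int_Ae^{-\tilde G}\mathrm d\gamma=\frac1{49}\int_Ae^{-G}\mathrm d\gamma .
$$
Thus $\pi(A)\ge0.98\,\pi(\Omega)\ge0.97$. ∎

## Appendix C. Proofs of Results in Section 4

### C.1 Proof of Proposition 3

Write $\pi=e^{-U}\mathrm dW$, where $U=|W|^2/2+G+\text{const}$. For $W\in A$ and $\hat W\in\Omega$, the two bounds in (7) give
$$
U(\hat W)-U(W)-\langle\nabla U(\hat W),\Delta\rangle\le\Big(-\frac12+\frac1{32}+\frac1{16}\Big)|\Delta|^2\le-\frac13|\Delta|^2. \tag{10}
$$

By truncation at infinity, we may assume that $g$ has compact support. We normalize it so that $\int g^2\mathrm d\pi=1$. Choose a compact set $A'\subset A$ with $\pi(A')\ge0.96$, so that $-\log\pi(A')\le1/20$. Let $T=\nabla\varphi$ push $g^2\pi$ to $\pi(\cdot\mid A')$, as in Proposition 2.

Take logarithms in the Monge–Ampère equation, and use $\log\det S\le\mathrm{tr}(S-I)$. For $g^2\pi$-almost every $w$,
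$$
\log g^2(w)\le\frac1{20}+U(w)-U(Tw)+\mathrm{tr}\big(\nabla^2\varphi(w)-I\big).
$$
The Alexandrov trace is dominated by the distributional Laplacian. Integration by parts therefore gives
$$
\int\mathrm{tr}(\nabla^2\varphi-I)\,g^2\,\mathrm d\pi\le\int\big\langle w-Tw,\ 2g\nabla g-g^2\nabla U\big\rangle\,\mathrm d\pi .
$$
For $g^2\pi$-almost every $w$ we have $w\in\Omega$ and $Tw\in A$. Apply (10) with $\hat W=w$ and $W=Tw$. We obtain
$$
\mathrm{Ent}_\pi(g^2)\le\frac1{20}+\int\Big(2|g|\,|\nabla g|\,|w-Tw|-\frac13g^2|w-Tw|^2\Big)\mathrm d\pi\le\frac1{20}+3\mathcal D_\pi(g).\qquad∎
$$

### C.2 Proof of Proposition 4

Let $\Pi=\pi\otimes\gamma$. By tensorization and Gross's inequality, Proposition 3 also holds for $\Pi$ and for test functions $g(W,\zeta)$ that vanish when $W\notin\Omega$.

Put $\mathcal K=\Omega_r\times\{|\zeta|\le3\sqrt m\}$ and $\chi=(1-\mathrm{dist}(\cdot,\mathcal K))_+$. Since $n\le m$, Lemma 1(b) and Gaussian concentration give $\tau:=\Pi(\mathcal K^c)\le e^{-cm}$. On the support of $\chi$, the point $W$ lies in the interior of $\Omega$, and $|\zeta|\le4\sqrt m$.

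We now differentiate (8) on this support. Its derivative in $\zeta$ is an orthogonal projection. For a variation $\dot W$, Lemma 1(a) gives $|\dot H_L|\le C|\dot W|/\sqrt m$. Since $\|\bar H\|$ and $\|R\|$ are at most $C$,
$$
|\dot a|\le C(|\zeta|+|y|)\frac{|\dot W|}{\sqrt m}\le C|\dot W| .
$$
Thus the derivative of $\Psi$ has norm at most $C$ on the support of $\chi$.

Let $u=f\circ\Psi$. Almost everywhere,
$$
|\nabla(\chi u)|^2\le C|\nabla f|^2\circ\Psi+2\|f\|_\infty^2\mathbf 1_{\mathcal K^c}.
$$
Since $\Psi$ pushes $\Pi$ to $\mu_\epsilon$, it follows that
$$
\mathrm{Ent}_\Pi(\chi^2u^2)\le C\mathcal D_{\mu_\epsilon}(f)+\frac1{20}\int f^2\mathrm d\mu_\epsilon+6\tau\|f\|_\infty^2 .
$$

The function $h=(1-\chi^2)u^2$ is at most $\|f\|_\infty^2\mathbf 1_{\mathcal K^c}$. With $s=\int h\,\mathrm d\Pi/\|f\|_\infty^2\le\tau$, this gives
$$
\mathrm{Ent}_\Pi(h)\le\|f\|_\infty^2\,s\log(1/s)\le\sqrt\tau\,\|f\|_\infty^2 .
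$$
Finally, $\mathrm{Ent}_{\mu_\epsilon}(f^2)=\mathrm{Ent}_\Pi(u^2)\le\mathrm{Ent}_\Pi(\chi^2u^2)+\mathrm{Ent}_\Pi(h)$. ∎

## Appendix D. Proofs of Results in Section 5

### D.1 Proof of Theorem 3

Write $\mu=\mu_\epsilon$. Let $f_+$ and $f_-$ be the positive and negative parts of $f$ minus a median. Each is nonzero on a set of measure at most $1/2$. Jensen's inequality therefore gives $\mathrm{Ent}_\mu(f_\pm^2)\ge\log2\int f_\pm^2\,\mathrm d\mu$.

Apply Proposition 4 to $f_+$ and to $f_-$, and add the results:
$$
\Big(\log2-\frac1{20}\Big)\mathrm{Var}_\mu(f)\le C\mathcal D_\mu(f)+8e^{-cm}\|f\|_\infty^2 .
$$
Next apply Proposition 4 to $f-\int f\mathrm d\mu$ and use Rothaus's inequality:
$$
\mathrm{Ent}_\mu(f^2)\le C\mathcal D_\mu(f)+3\mathrm{Var}_\mu(f)+4e^{-cm}\|f\|_\infty^2 .
$$
Combining the two bounds and decreasing $c$ proves the theorem.

Every constant above arises from $\Lambda$ and $L$ through a number of algebraic operations that depends only on $L$, or is a logarithm of such a quantity. This gives the polynomial dependence on $\Lambda$. ∎

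### D.2 Proof of Corollary 1

The diffusion (1) is reversible for a finite measure with a smooth positive density, so it does not explode. Let $P_t$ be its semigroup, and let $\mathrm{WLSI}(C_2,e^{-c_2m})$ be the conclusion of Theorem 3.

If $h_0\le M$ is a probability density with respect to $\mu_\epsilon$, then $h_t=P_th_0\le M$. The entropy dissipation identity gives
$$
\frac{\mathrm d}{\mathrm dt}\mathrm{Ent}_{\mu_\epsilon}(h_t)=-4\epsilon\,\mathcal D_{\mu_\epsilon}(\sqrt{h_t})\le-\frac{4\epsilon}{C_2}\Big(\mathrm{Ent}_{\mu_\epsilon}(h_t)-Me^{-c_2m}\Big).
$$
Now suppose that $\nu(\mathrm d\nu/\mathrm d\mu_\epsilon>M)\le\tau\le1/2$. Condition $\nu$ on the complement of this event, and apply Grönwall's and Pinsker's inequalities. This gives
$$
\|\nu P_t-\mu_\epsilon\|_{\mathrm{TV}}\le\tau+\Big(e^{-4\epsilon t/C_2}\log(2M)+2Me^{-c_2m}\Big)^{1/2}. \tag{11}
$$

(a) The initial law has density $e^G\int e^{-G}\mathrm d\gamma$ with respect to $\mu_\epsilon$. Since $\pi(\Omega)\ge1/2$, the integral is at most $2e^{CN}$. Apply (11) with $M=e^{CN}$ and $\tau=\gamma(\Omega^c)$.

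(b) We have $J_{\epsilon_k}\le J_\epsilon$, so Theorem 3 holds at every $\epsilon_k$. Set $\nu_0=\gamma$ and $\nu_k=\mu_{\epsilon_k}$. The normalizing constant in (2) is at most $1$ and increases with the temperature. Also $\epsilon_1>1/2$. Therefore
$$
\frac{\mathrm d\nu_0}{\mathrm d\nu_1}\le e^{2V},\qquad\frac{\mathrm d\nu_{k-1}}{\mathrm d\nu_k}\le e^{V/\epsilon_{k-1}}\quad(k\ge2).
$$

Condition on $W\in\Omega$. Under $\gamma$, the vector $H_L^\top a$ is centered Gaussian with covariance at most $CI$. Under $\mu_{\epsilon'}$, formula (8) gives $V/\epsilon'=|\xi|^2/2$. Here $\xi$ is Gaussian, with mean $\sqrt{\epsilon'}\alpha$ and covariance at most $I$. Hence, for all $s>0$ and $k\ge1$,
$$
\nu_{k-1}\Big(\frac{\mathrm d\nu_{k-1}}{\mathrm d\nu_k}>e^{C(N+s)}\Big)\le e^{-s}+e^{-cm}.
$$

Take $s=\log(4K/\delta)$. If the constant $c$ in the statement is small enough, then $\tau\le\delta/(2K)$ and $2Me^{-c_2m}\le\delta^2/(8K^2)$ in (11). Stage $k$ therefore takes $\nu_{k-1}$ to within $\delta/K$ of $\nu_k$. Markov kernels contract total variation, so the errors of the $K$ stages add up to at most $\delta$. ∎

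### D.3 Proof of Corollary 2

Constants here depend on $L$ and $\Lambda_0$. It suffices to verify Assumption 2 with $\Lambda\le C$, and to show that $J_\epsilon\le Cn$, whenever $m\ge Cn$.

**Assumption 2.** Condition on $H=H_{\ell-1}$, and suppose that its singular values lie in $[1/\Lambda',\Lambda']$. The rows of $\sqrt mH_\ell$ are independent copies of $\tanh(H^\top w)$, with $w\sim\gamma$.

For a unit vector $q$, the function $\phi(w)=\langle q,\tanh(H^\top w)\rangle$ is odd and $\Lambda'$-Lipschitz. So it is centered and sub-Gaussian. Projecting it on linear functions gives
$$
\mathbb E\phi^2\ge|\mathbb E\nabla\phi|^2=|H\,\mathrm{diag}(c_1,\dots,c_n)\,q|^2,\qquad c_i=\mathbb E\tanh'\big(\langle He_i,w\rangle\big).
$$
The numbers $c_i$ are bounded below in terms of $\Lambda'$. Hence the row covariance $\Sigma$ has its spectrum in $[c,C]$.

The empirical covariance of $m\ge Cn$ independent sub-Gaussian rows is within $c/2$ of $\Sigma$ in operator norm, with probability at least $1-2e^{-c'm}$ (Vershynin, 2012, Theorem 5.39 and Remark 5.40). Thus the singular values of $H_\ell$ are bounded above and below. Induction over the $L$ layers gives Assumption 2.

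**The bound on $J_\epsilon$.** We use the following theorem of Rudelson and Vershynin (2015). Let $Y$ have independent coordinates with densities at most $M$, and let $P$ be an orthogonal projection of rank $k$. Then $PY$ has density at most $(CM)^k$ on the range of $P$. Consequently $\mathbb P(|PY|\le t\sqrt k/M)\le(Ct)^k$. For $k\ge5$, this gives
$$
\mathbb E|PY|^{-4}\le CM^4/k^2. \tag{12}
$$

Condition on $H_{\ell-1}$, and suppose that it has full column rank. Its columns have norm at most $C$, because $\tanh$ is bounded. Gram–Schmidt writes its $i$-th column as $u_i+s_io_i$. Here the $o_i$ are orthonormal, $s_i>0$, and $u_i$ lies in the span of the earlier columns. Let $\tilde s_i$ be the distance from the $i$-th column of $H_\ell$ to the span of its earlier columns. Then
$$
\det(H_{\ell-1}^\top H_{\ell-1})=\prod_is_i^2,\qquad\det(H_\ell^\top H_\ell)=\prod_i\tilde s_i^{\,2}.
$$

The vectors $g_i=W_\ell o_i$ are independent standard Gaussians. The $i$-th column of $Z_\ell$ is $W_\ell u_i+s_ig_i$. Both $W_\ell u_i$ and the earlier columns are functions of $g_1,\dots,g_{i-1}$.

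Put $t_i=|W_\ell u_i|/\sqrt m$. At least $3m/4$ coordinates of $W_\ell u_i$ have absolute value at most $2t_i$. For real $z$ and a standard Gaussian $g$, the density of $\tanh(z+sg)$ is at most $s^{-1}e^{2|z|+2s^2}$, because $1/\tanh'(x)\le e^{2|x|}$.

Restrict to these coordinates, and project orthogonally to the restricted earlier columns. This projection has rank at least $3m/4-n\ge m/2$. Applying (12) with $M=Ce^{4t_i}/s_i$ gives
$$
\mathbb E\big[(s_i/\tilde s_i)^4\mid g_1,\dots,g_{i-1}\big]\le Ce^{16t_i}.
$$
In particular, $H_\ell$ has full column rank almost surely. Successive conditioning gives $\mathbb E\prod_i(s_i/\tilde s_i)^4e^{-16t_i}\le C^n$.

The sum $\sum_it_i$ has mean at most $Cn$. It is Lipschitz in $W_\ell$, with constant at most $Cn/\sqrt m\le C\sqrt n$. By Proposition 1(a), $\mathbb Ee^{16\sum_it_i}\le C^n$. Cauchy–Schwarz now gives
$$
\mathbb E\big[\det(H_\ell^\top H_\ell)^{-1}\mid H_{\ell-1}\big]\le C^n\det(H_{\ell-1}^\top H_{\ell-1})^{-1}.
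$$
Since $\det(X^\top X)\ge\Lambda_0^{-2n}$, iteration yields $J_\epsilon\le Cn$ for all $\epsilon$. ∎

### D.4 Proof of Proposition 5

Put $u=a/\sqrt m$ and $S_u=\sum_ju_js_j$, where the $s_j$ are independent copies of $\tanh(\omega g)$ and $g$ is a standard Gaussian. Different samples involve independent columns of $W_1$, and $S_u$ is symmetric. Hence the law of $a$ under $\mu_\epsilon$ is proportional to $q(u)^n\gamma(\mathrm da)$, where
$$
q(u)=\mathbb E\exp\big(-(S_u-1)^2/2\epsilon\big).
$$

Let $\mathcal B=\{u:|\sum_ju_j^3|\le1/2\}$. We claim that there are $\tau\in(0,1/4)$, $\epsilon_0\in(0,1)$ and $\omega_0$ such that
$$
q\le\tfrac12-2\tau\quad\text{on }\mathcal B
$$
for all $m$, whenever $\epsilon=\epsilon_0$ and $\omega\ge\omega_0$.

Suppose not. Then there are sequences $\epsilon\to0$, $\omega\to\infty$ and $u\in\mathcal B$, in varying dimensions, with $\liminf q(u)\ge1/2$. By symmetry,
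$$
2q(u)\le\mathbb Ee^{-(|S_u|-1)^2/2\epsilon}+e^{-1/2\epsilon}.
$$
Hence $|S_u|\to1$ in probability.

Let $m_p=\mathbb Es_1^p$, so that $m_2,m_4\to1$. We have
$$
\mathbb ES_u^2=m_2|u|^2,\qquad\mathbb ES_u^4=3m_2^2|u|^4-(3m_2^2-m_4)\sum_ju_j^4 .
$$
The Paley–Zygmund inequality shows that $|u|$ stays bounded. Hoeffding's inequality then makes $S_u^4$ uniformly integrable, so both moments tend to $1$. Thus $|u|\to1$ and $\sum_ju_j^4\to1$, which forces $|u|_\infty\to1$. It follows that $|\sum_ju_j^3|\to1$. This contradicts $u\in\mathcal B$ and proves the claim.

Fix $\epsilon=\epsilon_0$. As $\omega\to\infty$, $q(e_1)$ tends to a limit larger than $1/2$. Also $|q(u)-q(e_1)|\le\epsilon_0^{-1/2}|u-e_1|$. We can therefore fix $\omega\ge\omega_0$ and $\varrho\in(0,1)$, independently of $m$, so that $q\ge1/2-\tau$ whenever $|u-e_1|\le\varrho$.

This set of read-outs contains a cube of side $2\varrho$ centered at $\sqrt me_1$. Its Gaussian measure is therefore at least $e^{-Cm}$. Hence, on $\mathcal B$, the density of the law of $a$ with respect to $\gamma$ is at most $e^{Cm}(1-2\tau)^n$.

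Let $f$ be $2\sum_ju_j^3$, truncated to $[-1,1]$. Outside $\mathcal B$ we have $|f|=1$ and $\nabla f=0$. On $\mathcal B$ we have $|\nabla f|^2\le36\sum_ju_j^4/m$, whose $\gamma$-integral is at most $108$. Thus
$$
\mu_\epsilon(|f|<1)+\mathcal D_{\mu_\epsilon}(f)\le109\,e^{Cm}(1-2\tau)^n\le e^{-cn}
$$
whenever $1\le m\le cn$ and $c$ is small. ∎

### D.5 Proof of Proposition 6

Assumption 1 follows by differentiation. Write $W=(w_1,\dots,w_m)$ and $\Sigma=|H_1|^2=m^{-1}\sum_j\sigma(w_j)^2$. Assumption 2 follows from the law of large numbers. For $m\ge4$, the arithmetic–geometric mean inequality and Jensen's inequality give
$$
\mathbb E_\gamma\Sigma^{-1}\le\big(\mathbb E|\sigma(w_1)|^{-2/m}\big)^m\le\big(\mathbb E|\sigma(w_1)|^{-1/2}\big)^4<\infty .
$$
So $J_\epsilon$ is bounded uniformly in $\epsilon$ and $m$, and Assumption 3 holds for large $m$.

Fix $m$. Let $I_k$ be the interval between the $k$-th and $(k+1)$-st positive zeros of $\sigma$. Let $h=\max_{I_k}|\sigma|$, attained at $z_k$, so that $h\asymp k^{-2}$. Take $\epsilon=h^2$ and
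$$
f(W)=\prod_j\min\{1,2|\sigma(w_j)|/h\}\,\mathbf 1_{I_k}(w_j).
$$
Then $|\nabla f|^2\le4m/h^2$. We compare two regions.

- Almost everywhere that $\nabla f\ne0$, all the $w_j$ lie in $I_k$ and one of them has $|\sigma(w_j)|\le h/2$. There $\Sigma\le h^2(1-\frac3{4m})$.
- On the cube $\{|w_j-z_k|\le h/(8m)\text{ for all }j\}$, we have $f=1$ and $\Sigma\ge h^2(1-\frac1{4m})$. This cube has Gaussian measure at least $e^{-C_mk^2}$, where $C_m$ depends only on $m$.

Here $G=\frac1{2(\Sigma+\epsilon)}+\frac12\log(\Sigma+\epsilon)$, and $\Sigma+\epsilon\in[h^2,2h^2]$ on both regions. So $G$ on the first region exceeds $G$ on the second by at least $\frac1{16m\epsilon}-1$.

The measure $\pi$ is even, so $\pi(f\ne0)\le1/2$. This implies $\mathrm{Var}_\pi(f)\ge\frac12\int f^2\mathrm d\pi$. Viewing $f$ as a function of $\theta$ and enlarging $C_m$, we obtain
$$
\rho_{\mu_\epsilon}\le\exp\Big(C_mk^2-\frac1{16m\epsilon}\Big).
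$$
Since $k^2\asymp\epsilon^{-1/2}$, the claim holds for all large $k$. ∎
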